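\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\two}{{\{0,1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\Pt}{\cl{P}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\E}{\cl{E}}
\newcommand{\EXP}{\cl{EXP}}
\newcommand{\BPP}{\cl{BPP}}
\newcommand{\PSPACE}{\cl{PSPACE}}
\newcommand{\derand}{\cl{prBPP}=\cl{prP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ext}{\sqsupset}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{observation}[definition]{Observation}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Turing reductions, p-randomness, and the Small Span Theorem}
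\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how polynomial-time Turing reductions act on p-random languages. Our main theorem says that a moderately random language in exponential time cannot be Turing equivalent to a much more random one, unless it is hard for $\EXP$ under nonuniform reductions and hard for $\PSPACE$ under uniform ones. It follows, with no unproven assumption, that every polynomial-time Turing degree lacking either hardness property has measure~$0$ in $\E$ and in $\EXP$.

We also determine, under a standard assumption, how far the Small Span Theorem of Juedes and Lutz extends in $\EXP$.
\begin{enumerate}
\item It holds for Turing reductions that make $n^{o(1)}$ queries.
\item If subexponentially hard one-way functions exist, then it is false for truth-table reductions that make $n^\alpha$ queries, for every $\alpha>0$. It is then false for Turing reductions as well.
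\end{enumerate}
An unconditional refutation would separate $\Pt$ from $\NP$: we show that the theorem holds for Turing reductions if $\Pt=\NP$.
\end{abstract}

\noindent\textbf{Subject Classification:} Computational complexity

\section{Introduction}

Imagine a gambler who is shown the bits of an infinite sequence one by one, and who may bet on each bit before seeing it. The sequence is p-random if no gambler computing in polynomial time can become arbitrarily rich. This kind of randomness comes in grades, one for each polynomial time bound, and every grade is attained by some language in $\E$. Lutz's resource-bounded measure \cite{Lutz92} can be read off from the grades: a class of languages is negligible exactly when it contains no language of some grade.

What does an efficiently computable map do to these grades? Fenner \cite{Fenner} studied the question for functions on the real line. He showed that a polynomial-time function preserves p-randomness at every point where it varies at least linearly, and that monotone functions of this kind pull sets of p-measure~$0$ back to sets of p-measure~$0$. His proof converts a gambler on the output into a gambler on the input. It can do so quickly because a monotone function maps intervals into intervals.

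The maps of most concern in complexity theory are reductions, and they read their oracle in whatever order they like. For reductions the question goes back to Juedes and Lutz \cite{JL95}. Their Small Span Theorem says that for each $A$ in $\E$ or $\EXP$, either the languages that many-one reduce to $A$ (its lower span) or the languages to which $A$ reduces (its upper span) form a negligible class. In particular, every many-one degree is negligible. They observed that the same theorem for Turing reductions would give $\BPP\ne\EXP$, and this made it a long-standing goal to extend the theorem to more general reductions (see \cite{Hit04}).

Ambos-Spies, Neis, \& Terwijn \cite{ANT96} reached bounded truth-table reductions. Buhrman \& van Melkebeek \cite{BvM99} reached $n^{o(1)}$ nonadaptive queries in $\EXP$. They also showed that the truth-table complete sets for $\EXP$ are negligible if $\cl{MA}\ne\EXP$. Buhrman, van Melkebeek, Regan, Sivakumar, \& Strauss \cite{BMRSS} introduced betting games, and used them to show that the Turing complete sets are negligible if strong pseudorandom generators exist. Lutz \cite{Lutz95} proved a small span theorem for nonuniform Turing reductions in exponential space. In exponential time, both the Small Span Theorem and the measure of degrees have remained open for Turing reductions.

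We show that these two problems have different answers. Degrees are small (Theorem~\ref{thm:degrees}): a Turing degree has measure~$0$ in $\E$ and in $\EXP$ unless its members $A$ satisfy both $\EXP\subseteq\Pt^A/\poly$ and $\PSPACE\subseteq\Pt^A$. Among truth-table degrees, and among Turing degrees inside $\PSPACE$, the only possible exceptions consist of Turing complete sets for $\EXP$. There are no exceptions if $\derand$, and proving that there are none would give $\BPP\ne\EXP$.

Spans, on the other hand, need not be small (Theorem~\ref{thm:spans}). If subexponentially hard one-way functions exist, then the Small Span Theorem fails in $\EXP$ as soon as $n^\alpha$ nonadaptive queries are allowed. We prove unconditionally that it holds for $n^{o(1)}$ adaptive queries, so under this assumption the threshold is exact. The theorem fails in $\E$ too if in addition $\derand$.

The main obstacle is adaptivity. A reduction may first query some long strings and then use the answers as the address of a short string. The gambler meets the short strings first, and each of them has exponentially small influence on the outcome. The natural martingale therefore places exponentially many tiny bets, and known ways to compute it need very strong derandomization. We replace it with a probabilistic gambler who still moves from left to right but places only polynomially many bets (Lemma~\ref{lem:pullback}). This gambler is so simple that a weak generator suffices to remove its coins. If even a weak generator fails, the oracle must be computationally powerful.

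\bigskip

Section~\ref{sec:basic} fixes notation and records the results we quote. Section~\ref{sec:tests} introduces the tests and strategies we work with. The main theorem, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:apps} applies its method to autoreducibility and to random oracles. Section~\ref{sec:tight} examines reductions that go in one direction only. Section~\ref{sec:measure} draws the conclusions about degrees and spans, and Section~\ref{sec:open} lists some open problems.

\section{Notation and basic definitions}
\label{sec:basic}

Strings are ordered by length and then lexicographically, and a language is identified with its characteristic sequence. The strings of length $m$ form \emph{level} $m$. We write $B_{<m}$ for the prefix of $B$ that covers the levels below $m$; it has length $2^m-1$. The letter $N$ denotes the length of a prefix, and $\lg$ is the logarithm to base~$2$. The symbol $\Pr_{Y\ext w}$ refers to a uniformly random language $Y$ with prefix $w$.

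All reductions run in polynomial time on every oracle, and bounds on the number of queries also hold on every oracle. We write $\le_m$, $\le_{tt}$, and $\le_T$ for many-one, truth-table, and Turing reducibility. A subscript such as $q(n)\text{-}T$ allows $q(n)$ queries on inputs of length $n$, for all large $n$.

A \emph{martingale} is a function $d$ from strings to nonnegative rationals with $d(w0)+d(w1)=2d(w)$. It \emph{succeeds} on a sequence if it is unbounded on the prefixes of that sequence. It is a \emph{$t$-martingale} if it is computable in time $O(t(|w|))$. A sequence is \emph{$t$-random} if no $t$-martingale succeeds on it, and \emph{p-random} if it is $N^k$-random for all $k$.

We treat two classes together. Throughout, $\D$ is $\E$ or $\EXP$, and for $k\ge1$ we put
\[ e_k(n):=\begin{cases} kn&\text{if }\D=\E,\\ n^k&\text{if }\D=\EXP,\end{cases}\qquad
\D_k:=\cl{DTIME}\bigl(2^{e_k(n)}\bigr),\qquad t_k(N):=2^{e_k(\lg N)}\;. \]

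\begin{definition}\rm
A class of languages is \emph{$\D$-null} if, for some $k$, a single $t_k$-martingale succeeds on all its members. (The usual names are p-measure~$0$ for $\E$ and p$_2$-measure~$0$ for $\EXP$.) A class has \emph{measure~$0$ in $\D$} if its intersection with $\D$ is $\D$-null.
\end{definition}

\begin{proposition}[\cite{Lutz92,ATZ97}]\label{prop:universal}
Let $t(N)\ge N$ be nondecreasing and time constructible. Some $t^{O(1)}$-martingale succeeds on every sequence that is not $t$-random, and some $t$-random sequence has its first $N$ bits computable in time $t(N)^{O(1)}$. A class is $\D$-null if and only if, for some $k$, it contains no $t_k$-random language.
\end{proposition}

A degree or a span involves infinitely many reductions at once. It is therefore essential that the exponents in our time bounds for martingales never depend on the running time of a reduction. They do not, because a martingale working at level $m$ will only simulate a reduction for $m^{O(1)}=N^{o(1)}$ steps at a time.

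The next lemma, a standard one, lets us be careless about summable errors.

\begin{lemma}\label{lem:repair}
Let $v$ be a nonnegative real function on strings, and let $\eps_0,\eps_1,\ldots\ge0$ be summable, with
\begin{equation}\label{eqn:super}
\frac{v(w0)+v(w1)}2\le v(w)+\eps_{|w|}\;.
\end{equation}
Suppose $v(w)$ can be approximated to within $\eps_{|w|}$ in time $O(t(|w|))$, where $t(N)\ge N$ is nondecreasing. Then there is a $t^{O(1)}$-martingale $d\ge v$.
\end{lemma}

\begin{proof}
Let $\hat v$ be the approximation. Start $d$ at an integer that exceeds the initial value of $v$ by at least $2\sum_N\eps_N$. Put $d(wb):=d(w)+(\hat v(wb)-\hat v(w\bar b))/2$, where $\bar b=1-b$. Then $d(wb)-d(w)\ge v(wb)-v(w)-\eps_{|w|}-\eps_{|w|+1}$, and summing along $w$ gives $d\ge v$.
\end{proof}

\begin{observation}\label{obs:BC}
Let $\ell_1<\ell_2<\cdots$, and let $A_n$ be an event that depends only on level $\ell_n$, with $\sum_n\Pr[A_n]<\infty$. Let $v(w)$ be the sum of $\Pr_{Y\ext w}[A_n]$ over those $n$ for which $w$ contains a bit of level $\ell_n$. Then $v$ satisfies (\ref{eqn:super}) with summable errors, and $v$ is unbounded along every language that lies in infinitely many $A_n$.
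\end{observation}

If $\derand$, then there is a deterministic polynomial-time algorithm that takes $1^s$ and a circuit with rational outputs in $[0,1]$, and finds the mean output to within $1/s$. We call it the \emph{estimator}. Whenever we assume $\derand$, our constants may depend on it.

We quote three further results. The first is the low end of the hardness-randomness tradeoff, indexed here by seed length. Part~(1) is from \cite{BFNW,KvM} and part~(2) is from \cite{IW01,TV07}. Both proofs use the distinguisher as a black box, and so they allow it an oracle (see \cite{ABKMR}).

\begin{theorem}\label{thm:generators}
There is a constant $c_0$ such that for every $b\ge1$ there are generators $G_n,G'_n:\two^n\to\two^{n^b}$, computable in time $O(2^{c_0n})$, with the following properties for every language $X$.
\begin{enumerate}
\item If polynomial-size circuits with oracle $X$ distinguish the output of $G_n$ from uniform with advantage at least $1/4$ for all large $n$, then $\EXP\subseteq\Pt^X/\poly$.
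\item If a probabilistic polynomial-time machine with oracle $X$ distinguishes the output of $G'_n$ from uniform with advantage at least $1/4$ for all large $n$, then $\PSPACE\subseteq\BPP^X$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Allender \& Strauss \cite{AS94}]\label{thm:AS}
There is a constant $c$ such that $\Pt^B=\BPP^B$ for every $N^c$-random language $B$.
\end{theorem}

The last is Meyer's argument \cite{KL80}: if $\EXP\subseteq\Pt^X/\poly$, then $\EXP\subseteq(\Sigma_2^p)^X$. One guesses an oracle circuit for the tableau of a computation and checks every local constraint.

\section{Tests of interest}
\label{sec:tests}

Our tests look at polynomially many bits of a language, in any order. Our strategies also look at polynomially many bits, but they must respect the order. Both take an input $(\rho,a)$ with $\rho\in\two^{2n}$ and $a\in\two^n$, for some $n\ge1$. We call $a$ the \emph{hint}.

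\begin{definition}\label{def:test}\rm
A \emph{local test} is a probabilistic oracle machine $T$ that, on input $(\rho,a)$, accepts or rejects in time polynomial in $n$. It \emph{catches} $B$ at this input if at least $3/4$ of its coin strings $r$ satisfy
\[ T^B(\rho,a;r)\text{ accepts}\qquad\text{and}\qquad\Pr_{Y\ext B_{<n}}\bigl[T^Y(\rho,a;r)\text{ accepts}\bigr]\le n^{-4}\;. \]
It is \emph{nonadaptive} if for each input there is a set of polynomially many strings that contains all its queries, whatever the oracle and the coins.
\end{definition}

\begin{example}\label{ex:auto}\rm
Suppose $B$ is \emph{autoreducible}: some polynomial-time machine computes $B(y)$ from the oracle $B$ and never queries its own input $y$. Consider the test that does the following $n$ times. It takes the first string $y$ of length $n$ not yet queried, runs the machine on $y$, and then queries $y$. It accepts if all $n$ predictions were right. For large $n$ a random oracle passes with probability $2^{-n}$, so the test catches $B$ at every long input.
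\end{example}

\begin{definition}\label{def:strategy}\rm
A \emph{local strategy} is a probabilistic oracle machine $S$ that, on input $(\rho,a)$, runs in time polynomial in $n$, starts with capital~$1$, and bets on an increasing sequence of strings of length at least $n$. A bet on $x$ is a rational $\sigma$ whose absolute value is at most the current capital. Against the oracle $Y$, it changes the capital by $(2Y(x)-1)\sigma$. All queries made before a bet on $x$ must be to strings that precede $x$. The strategy \emph{wins} if its final capital is at least $n^4/10$.
\end{definition}

Once its input and coins are fixed, a local strategy defines a martingale. To find the value at $w$, run the strategy until it halts or first touches a string beyond $w$, and report its capital.

\section{Main result}
\label{sec:main}

Our main theorem says that Turing equivalence nearly preserves the grade of randomness, except among very powerful languages.

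\begin{theorem}\label{thm:main}
There is a constant $c$, and for each $j$ there is a $k$, with the following property. Suppose $R\in\D_j$ is $N^c$-random, $B$ is $t_k$-random, and $R\equiv_TB$. Then
\[ \EXP\subseteq\Pt^R/\poly\qquad\text{and}\qquad\PSPACE\subseteq\Pt^R\;. \]
If moreover $R\equiv_{tt}B$, then $\EXP\subseteq\Pt/\poly$. If $\derand$, then $c$ and $k$ can be chosen so that no such pair $R,B$ exists.
\end{theorem}

\subsection{Establishing Theorem~\ref{thm:main}}

The proof has three steps. We turn tests into strategies, we remove the coins from the strategies, and we find two tests of which one must catch $B$ or the other must catch $R$.

The first step carries most of the weight. Regan \& Sivakumar \cite{RS98} simulated betting games by probabilistic martingales whose running time is measured against the length of the prefix. We need time polynomial in $n$, which is exponentially less.

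\begin{lemma}\label{lem:pullback}
For every local test $T$ there is a local strategy $S$ with the following properties.
\begin{enumerate}
\item The capital of $S$ never exceeds $n^4$.
\item On each input, $S$ queries and bets on only strings that $T$ can query on that input.
\item If $n\ge2$ and $T$ catches $B$ at an input, then on that input $S$ wins against $B$ with probability at least $9/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ the strategy does nothing. Otherwise it first draws and fixes coins for $T$. So we regard $T$ as deterministic, and write $T(Y)\in\two$ for its verdict on the oracle $Y$. Let $q\ge n$ be a polynomial bound on its running time, and put
\[ \delta:=n^{-4},\qquad\gamma:=\delta/q,\qquad L:=\left\lceil\frac{4(q+4)}{\delta^2\gamma}\right\rceil\;. \]
Number the strings of lengths $n$ through $q$, in order, as \emph{positions} $0,\ldots,P-1$. We have $P<2^{q+1}$. Let $B$ be the oracle that $S$ plays against, and let $B[p]$ be its bit at position $p$.

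Take independent uniform \emph{samples} $Z^1,\ldots,Z^L\in\two^P$. For $0\le p\le P$, let $H^i_p$ be the oracle that agrees with $B$ on all strings before position $p$ and with $Z^i$ from position $p$ on. Let $H^{i,b}_p$ be $H^i_p$ with the bit at $p$ set to $b$. Thus
\[ H^i_p=H_p^{i,Z^i[p]}\qquad\text{and}\qquad H^i_{p+1}=H_p^{i,B[p]}\;. \]
Say that sample $i$ \emph{hits} $p$ if $T$ queries $p$ on the oracle $H^i_p$. Let $h_p$ be the number of samples that hit $p$, and let $h_{<p}:=h_0+\cdots+h_{p-1}$. Define
\[ f_p(Y):=T(Y)+\gamma\cdot\#\{\text{positions $\ge p$ that $T$ queries on $Y$}\}\in[0,2]\;, \]
\[ \sigma^i_p:=\frac{f_{p+1}(H^{i,1}_p)-f_{p+1}(H^{i,0}_p)}2\;,\qquad\sigma_p:=\sum_{i=1}^L\sigma^i_p\;. \]
We have $|\sigma^i_p|\le1$, and $\sigma^i_p=0$ unless $i$ hits $p$. The number $\sigma^i_p$, and whether $i$ hits $p$, depend only on the bits of $B$ strictly before $p$ and the bits of $Z^i$ strictly after $p$.

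Here is the strategy, scaled so that its initial capital is $C_0:=10\delta L<L$. It visits the positions with $h_p>0$ in increasing order, and bets $\sigma_p$ on $p$. It halts early in any of three cases:
\begin{enumerate}
\item[(a)] its capital has reached $L$;
\item[(b)] the positions it has bet on account for at least $L/\gamma$ hits;
\item[(c)] the next bet would exceed its capital in absolute value.
\end{enumerate}
The capital stays below $2L=C_0n^4/5$, which gives Property~(1). Winning means ending with at least $L$.

\begin{claim}\label{clm:local}
This procedure can be carried out by a local strategy with Property~(2).
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:local}]
The bits of the samples are drawn when they are first needed. Suppose the positions before $p$ have been dealt with. Run $T$ on each $H^i_p$, and let $p'$ be the least position $\ge p$ queried in any of these runs. Changing unqueried bits does not change a run, so for $p\le p''\le p'$ the run on $H^i_{p''}$ is the same as the run on $H^i_p$. Hence $p'$ is the next position with a hit, and if $p'$ does not exist then no hits remain. Another $2L$ runs give $\sigma_{p'}$. All these runs read $B$ only before $p'$. By rule~(b) there are at most $\lceil L/\gamma\rceil$ bets.
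\end{proof}

For the analysis, define for $0\le p\le P$
\begin{align*}
C_p&:=C_0+\sum_{p'<p}(2B[p']-1)\sigma_{p'}\;,\\
W_p&:=\sum_{i=1}^Lf_p(H^i_p)+\gamma h_{<p}\;,\\
V_p&:=\sum_{p'<p}\sum_{i=1}^L(2Z^i[p']-1)\sigma^i_{p'}\;.
\end{align*}
Until the strategy halts, $C_p$ is its capital just before position $p$. Now $f_p(H^i_p)$ equals $f_{p+1}(H^i_p)+\gamma$ if $i$ hits $p$, and it equals $f_{p+1}(H^i_p)$ otherwise. Therefore
\[ W_{p+1}-W_p=\sum_i\Bigl(f_{p+1}(H_p^{i,B[p]})-f_{p+1}(H_p^{i,Z^i[p]})\Bigr)=(2B[p]-1)\sigma_p-\sum_i(2Z^i[p]-1)\sigma^i_p\;, \]
and summing gives
\begin{equation}\label{eqn:identity}
C_p=C_0-W_0+W_p+V_p\;.
\end{equation}
The term $W_p$ is nonnegative, and it becomes large if the test accepts or if there are many hits. The term $V_p$ is an error, which we control by exposing the samples \emph{from right to left}.

\begin{claim}\label{clm:error}
With probability at least $7/8$, we have $V_p\ge-\delta L$ for every $p$ such that $h_{<p}\le2L/\gamma$.
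\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:error}]
Fix $p$, and let $\theta:=\delta\gamma/2$. Given the bits of all samples after a position $p'$, the numbers $\sigma^i_{p'}$ and $h_{p'}$ are determined, while the signs $2Z^i[p']-1$ are independent and uniform. So the conditional expectation of $\exp(-\theta\sum_i(2Z^i[p']-1)\sigma^i_{p'})$ is
\[ \prod_i\cosh(\theta\sigma^i_{p'})\le\exp(\theta^2h_{p'}/2)\;. \]
Integrating out $p'=0,1,\ldots,p-1$ in turn shows that $\exp(-\theta V_p-\theta^2h_{<p}/2)$ has expectation at most~$1$. By Markov's inequality,
\[ \Pr\bigl[V_p<-\delta L\text{ and }h_{<p}\le2L/\gamma\bigr]\le\exp(-\theta\delta L+\theta^2L/\gamma)=\exp(-\delta^2\gamma L/4)\le e^{-q-4}\;. \]
There are at most $2^{q+1}$ values of $p$, and $2^{q+1}e^{-q-4}<1/8$.
\end{proof}

Now suppose the fixed coins satisfy the two conditions of Definition~\ref{def:test}. Then $\sum_iT(H^i_0)$ has expectation at most $\delta L$, so it is at most $8\delta L$ with probability at least $7/8$. In that case $W_0\le8\delta L+\gamma qL=9\delta L$. Assume this event and the event of Claim~\ref{clm:error}; together they have probability at least $3/4$. By (\ref{eqn:identity}),
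\begin{equation}\label{eqn:capital}
C_p\ge W_p\qquad\text{whenever }h_{<p}\le2L/\gamma\;.
\end{equation}

Suppose the strategy is about to bet on $p$. Then $h_{<p}<L/\gamma$, so $h_{<p+1}\le2L/\gamma$ and $V_{p+1}\ge-\delta L$. The value $V_{p+1}$ does not depend on $B[p]$, and $W_{p+1}\ge0$ whichever value $B[p]$ has. Applying (\ref{eqn:identity}) at $p+1$ with both values of $B[p]$ gives $C_p\pm\sigma_p\ge0$. So rule~(c) is never used.

If rule~(a) is used, the strategy wins. If rule~(b) is used after a bet on $p$, then (\ref{eqn:capital}) gives $C_{p+1}\ge\gamma h_{<p+1}\ge L$. If the strategy runs out of hits, then (\ref{eqn:capital}) gives $C_P\ge W_P\ge L\cdot T(B)=L$. So it wins in every case, and the total probability of winning is at least $(3/4)^2$.
\end{proof}

The second step is a win-win argument, of the kind that van Melkebeek \cite{vM00} used for the measure of $\BPP$. It treats two tests at once, because we will not know which of them applies at a given input.

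\begin{lemma}\label{lem:derandomize}
There is a constant $c$ with the following property. For $i=1,2$, let $T_i$ be a local test and let $B_i$ be a language. Let $a_i$ map each $\rho\in\two^{2n}$ to a hint in time $O(\tau_i(2^n))$, where $\tau_i(N)\ge N$ is nondecreasing. Suppose that
\begin{enumerate}
\item $B_i$ is $\tau_i^c$-random for $i=1,2$;
\item $B_1,B_2,a_1,a_2$ are computable in polynomial time with an oracle $X$; and
\item for all large $n$, for at least $3/4$ of the strings $\rho\in\two^{2n}$, there is an $i$ such that $T_i$ catches $B_i$ at $(\rho,a_i(\rho))$.
\end{enumerate}
Then $\EXP\subseteq\Pt^X/\poly$ and $\PSPACE\subseteq\BPP^X$. If both tests are nonadaptive, then $\EXP\subseteq\Pt/\poly$. If $\derand$, then $c$ can be chosen so that the three hypotheses are contradictory.
\end{lemma}

\begin{proof}
Let $S_1,S_2$ be the strategies given by Lemma~\ref{lem:pullback}, and choose $b$ so that each uses at most $n^b$ coins. Let $\Delta(\rho,r)=1$ if, for some $i$, the strategy $S_i$ wins against $B_i$ on input $(\rho,a_i(\rho))$ with coins $r$. The predicate $\Delta$ is computable in polynomial time with oracle $X$. For uniform $\rho$ and $r$, and large $n$,
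\begin{equation}\label{eqn:uniform}
\Pr[\Delta(\rho,r)=1]\ge\frac34\cdot\frac9{16}>0.42\;.
\end{equation}

Now draw $r$ instead from one of the generators of Theorem~\ref{thm:generators}. Let $d_{i,n}$ be the average, over all $\rho$ and all seeds, of the martingale defined by $S_i$ on input $(\rho,a_i(\rho))$. Put
\[ d_i:=\sum_{n\ge1}\frac{d_{i,n}}{n(n+1)}\;. \]
We have $d_{i,n}(w)=1$ when $2^n>|w|$. The other terms can be computed by enumerating the $2^{3n}$ pairs of a string $\rho$ and a seed. So $d_i$ is a $\tau_i^c$-martingale for an absolute constant $c$, and it is bounded along $B_i$.

If $S_i$ wins against $B_i$ with probability at least $1/20$ for some $n$, then $d_i$ reaches $n^4/(200n(n+1))$ along $B_i$. This can happen for only finitely many $n$. Hence, for each of the two generators and all large $n$,
\begin{equation}\label{eqn:pseudo}
\Pr[\Delta(\rho,r)=1]\le0.1\;.
\end{equation}

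By (\ref{eqn:uniform}) and (\ref{eqn:pseudo}), the machine that picks $\rho$ at random and evaluates $\Delta$ distinguishes both generators from uniform with advantage more than $1/4$. Theorem~\ref{thm:generators}(2) gives $\PSPACE\subseteq\BPP^X$. Fixing the best $\rho$ for each $n$ gives oracle circuits, and Theorem~\ref{thm:generators}(1) gives $\EXP\subseteq\Pt^X/\poly$. If the tests are nonadaptive, then by Lemma~\ref{lem:pullback}(2) these circuits need only the two hints and polynomially many fixed bits of $B_1$ and $B_2$. We can hardwire those and use the empty oracle.

Finally, suppose $\derand$, and define $d_i$ with uniform $r$. For $2^n\le|w|=N$ and fixed $\rho$, a circuit of size $N^{1+o(1)}$ maps $r$ to the capital of $S_i$ at $w$, which lies in $[0,n^4]$. So the estimator approximates $d_i(w)$ to within $O(N^{-2})$ in time $\tau_i(N)^{O(1)}$. By Lemma~\ref{lem:repair}, $d_i$ is bounded along $B_i$ if $c$ is large enough. Then (\ref{eqn:pseudo}) holds for uniform $r$, contradicting (\ref{eqn:uniform}).
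\end{proof}

For the third step, the idea is as follows. Either the low levels of $B$ say little about some bits of $R$, and then it is a coincidence that the reduction computes those bits correctly; or they say a lot, and then $R$ predicts itself.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ compute $R$ from the oracle $B$, and let $M'$ compute $B$ from the oracle $R$. For $\rho\in\two^{2n}$ and $1\le i\le n$, put
\begin{equation}\label{eqn:y}
y_i=y_i(\rho):=\rho1^i0^{n-i}\;.
\end{equation}
Call $\rho$ \emph{clear} if $M'$, with oracle $R$, queries none of $y_1,\ldots,y_n$ on any input of length less than $n$. These computations make $2^nn^{O(1)}$ queries in all, and each query spoils at most one $\rho$. So for large $n$, at least $3/4$ of the strings $\rho$ are clear.

The test $T_1$, aimed at $B$, accepts $Y$ on input $(\rho,a)$ if $M^Y(y_1)\cdots M^Y(y_n)=a$. Its hint is $a_1(\rho):=R(y_1)\cdots R(y_n)$, for which we may take $\tau_1(N)=N\cdot2^{e_j(3\lg N)}$.

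The test $T_2$, aimed at $R$, ignores its hint, so we take $a_2(\rho):=0^n$ and $\tau_2(N)=N$. With oracle $Y$ it performs $n^5$ independent trials. In each trial it runs $M$ on $y_1,\ldots,y_n$ and records the $n$-bit string of results. A query $z$ of $M$ with $|z|<n$ is answered by running $M'$ on $z$ with oracle $Y$. Longer queries are answered by coins, consistently within the trial. If $M'$ is ever about to query some $y_i$, the test rejects. After the trials, the test accepts if $Y(y_1)\cdots Y(y_n)$ is one of the recorded strings.

The trials never read the bits $Y(y_i)$. So for every choice of coins and all large $n$,
\[ \Pr_{Y\ext R_{<n}}[T_2\text{ accepts }Y]\le n^52^{-n}\le n^{-4}\;. \]

Let $\rho$ be clear, and let $\pi$ be the probability that $T_1$ accepts a random $Y\ext B_{<n}$ on input $(\rho,a_1(\rho))$. Certainly $T_1$ accepts $B$, so if $\pi\le n^{-4}$ then $T_1$ catches $B$. Suppose $\pi>n^{-4}$, and run $T_2$ with oracle $R$. Since $\rho$ is clear, the test does not reject early, and it answers the short queries of $M$ according to $B$. Each trial therefore records $a_1(\rho)$ with probability $\pi$. So $T_2$ accepts $R$ with probability at least $1-(1-n^{-4})^{n^5}\ge1-e^{-n}$, and it catches $R$.

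Choose $k$ so that $\tau_1^c=O(t_k)$. Lemma~\ref{lem:derandomize} applies with $B_1=B$ and $B_2=X=R$. By Theorem~\ref{thm:AS}, we have $\BPP^R=\Pt^R$ if $c$ is large enough. If $M$ and $M'$ are truth-table reductions, then both tests are nonadaptive. This gives all the assertions.
\end{proof}

\section{Some properties of random oracles}
\label{sec:apps}

The lemmas above apply to any property that a local test can detect. We give two examples. In both we use Lemma~\ref{lem:derandomize} with $T_1=T_2$, with $B_1=B_2=X=B$, and with trivial hints.

The autoreducible sets were shown to be negligible in \cite{BMRSS}, assuming strong generators. Without any assumption we get the following.

\begin{corollary}\label{cor:auto}
There is a constant $c$ such that every $N^c$-random autoreducible language $B$ satisfies $\EXP\subseteq\Pt^B/\poly$ and $\PSPACE\subseteq\Pt^B$.
\end{corollary}

\begin{proof}
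Combine Example~\ref{ex:auto}, Lemma~\ref{lem:derandomize}, and Theorem~\ref{thm:AS}.
\end{proof}

Bennett \& Gill \cite{BG81} proved that $\Pt^B\ne\NP^B$ for almost every $B$. Hitchcock, Sekoni, \& Shafei \cite{HSS} proved it for all oracles that are random against polynomial-time betting games. They showed that proving it for all p-random oracles would give $\BPP\ne\EXP$, because of the $\EXP$-complete oracles. Hardness for $\EXP$ turns out to be the only obstacle.

\begin{corollary}\label{cor:NP}
There is a constant $c$ such that every $N^c$-random language $B$ with $\Pt^B=\NP^B$ is Turing hard for $\EXP$. In particular, an $N^c$-random language $B\in\EXP$ satisfies $\Pt^B=\NP^B$ if and only if it is Turing complete for $\EXP$.
\end{corollary}

\begin{proof}
Call $\rho\in\two^{2n}$ \emph{full} if the $n$ strings in (\ref{eqn:y}) all belong to the oracle. The probability that no $\rho$ is full is $(1-2^{-n})^{2^{2n}}\le e^{-2^n}$. This event depends only on level $3n$, and its conditional probabilities are products that can be computed in time $2^{O(n)}$. By Observation~\ref{obs:BC} and Lemma~\ref{lem:repair}, $B$ has a full string for every large $n$.

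If $\Pt^B=\NP^B$, a polynomial-time prefix search with oracle $B$ finds a full string. Let the test run this search and verify the result. Under a random oracle, each $\rho$ is full with probability $2^{-n}$ at the moment when one of its strings is first queried. So the test accepts with probability $n^{O(1)}2^{-n}$, and it catches $B$ for all large $n$. By Lemma~\ref{lem:derandomize} and Meyer's argument, $\EXP\subseteq(\Sigma_2^p)^B=\Pt^B$.

Conversely, if $B$ is complete for $\EXP$, then $\NP^B\subseteq\EXP\subseteq\Pt^B$.
\end{proof}

\section{The tightness of Theorem~\ref{thm:main}}
\label{sec:tight}

The exceptional case in Theorem~\ref{thm:main} cannot be removed without proving $\BPP\ne\EXP$. Indeed, if $\BPP=\EXP$, then by Theorem~\ref{thm:AS} all sufficiently random languages in $\EXP$ are Turing complete, and so they are all equivalent. In this section we examine the hypothesis that there are reductions in \emph{both} directions. Under a standard assumption, one direction is not enough.

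\begin{definition}\rm
A \emph{strong pseudorandom function} is a polynomial-time function $F(K,x)\in\two$, defined for $x\in\two^n$ and keys $K\in\two^{\kappa(n)}$, where $\kappa(n)=n^b$ for a constant $b\ge1$, that satisfies the following for all large $n$. No circuit of size $2^{n^2}$ distinguishes the truth table of $F(K,\cdot)$, for random $K$, from a uniform string of length $2^n$ with advantage $2^{-n^2}$.
\end{definition}

Such functions exist if there is a \emph{subexponentially hard one-way function}, that is, a polynomial-time function that circuits of size $2^{n^\eps}$ invert with probability less than $2^{-n^\eps}$, for some $\eps>0$ and all large $n$ \cite{HILL,GGM}. This is the kind of assumption behind the natural proofs barrier \cite{RR97}.

\begin{theorem}\label{thm:keys}
Assume that a strong pseudorandom function exists, and if $\D=\E$, assume also that $\derand$. For every $c\ge1$ there is an $N^c$-random $R\in\D$ with the following property. For every $k$ and every $t_k$-martingale $d$, there is a language $B\in\D$ on which $d$ does not succeed, such that $R\le_{\kappa(n)\text{-}tt}B$.
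\end{theorem}

By Proposition~\ref{prop:universal}, $B$ can be made $t_k$-random for any $k$ we like. The language $R$ will consist of values of $F$, as in the proof by Regan, Sivakumar, \& Cai \cite{RSC95} that $\Pt/\poly$ is not negligible. The language $B$ will carry the keys, somewhat as in the Ku\v cera--G\'acs theorem \cite{Kuc85,Gac86}. The point is that a key is short. It fits into a very low level of $B$, where even a slow martingale has had too little time to notice it.

\begin{proof}
Cut an infinite sequence into blocks $K_1,K_2,\ldots$ with $|K_n|=\kappa(n)$, and let $\nu(N)$ be the index of the block that contains the $N$th bit. Put
\[ \tau(N):=2^{\nu(N)}\ \text{ if }\D=\E,\qquad\tau(N):=2^{\kappa(\nu(N))}\ \text{ if }\D=\EXP\;. \]
Let $c_1$ be a large constant, depending on $c$. By Proposition~\ref{prop:universal}, there is a $\tau^{c_1}$-random sequence $K=K_1K_2\cdots$ whose first $n$ blocks are computable in time $2^{O(n)}$ if $\D=\E$, and in time $2^{O(\kappa(n))}$ if $\D=\EXP$. Define $R(x):=F(K_{|x|},x)$ for nonempty $x$, and leave the empty string out of $R$. Then $R\in\D$.

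\begin{claim}\label{clm:R}
The language $R$ is $N^c$-random.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:R}]
Suppose an $N^c$-martingale $d$ succeeds on $R$. We may assume that it starts with capital at most~$1$. Let $d_i$ follow $d$ until the value is at least $2^i$, and stay constant afterwards. Put $d':=\sum_{i\ge1}2^{-i}d_i$. Each term is at most~$2$, and $d_i(w)=d(w)\le2^{|w|}$ for $i>|w|$. So $d'$ is an $N^{O(c)}$-martingale with $d'(w)\le2|w|+1$. It tends to infinity along $R$.

Let $u$ be a string with $\nu(|u|)=n$. Extend $u$ at random to $n$ complete blocks, use them as keys to generate the levels $0,\ldots,n$ of a language, and evaluate $d'$ on the result. Let $v(u)$ be the expected value. (For empty $u$, take $n=0$.) Then $v$ is unbounded along $K$.

Inside a block, $v(u)$ is the average of $v(u0)$ and $v(u1)$. Suppose instead that $u$ consists of exactly $n-1$ blocks, which generate the prefix $w$. Then $v(u)=d'(w)$ is the mean of $d'(wz)$ for uniform $z\in\two^{2^n}$. The average of $v(u0)$ and $v(u1)$ is the mean of $d'(wz)$ when $z$ is the truth table of $F$ with a random key. We have $0\le d'(wz)\le2^{n+2}$, and for each threshold $\theta$, a circuit of size $2^{O(n)}$ decides whether $d'(wz)>\theta$. Integrating over $\theta$ shows that the two means differ by at most $2^{n+2}2^{-n^2}$ for large $n$. So (\ref{eqn:super}) holds with summable errors.

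If $\D=\EXP$, we compute $v(u)$ exactly by enumerating the keys. If $\D=\E$, the estimator finds $v(u)$ to within $2^{-n}$ in time $2^{O(n)}$, and $\sum_n\kappa(n)2^{-n}$ converges. Either way the time is a power of $\tau$ that does not depend on $d$ or $c_1$. For large enough $c_1$, Lemma~\ref{lem:repair} contradicts the randomness of $K$.
\end{proof}

Now let a $t_k$-martingale $d$ be given. For large $n$, let $m(n)$ be the largest $m$ such that $e_k(m+1)\le n$. If $m(n)=m$, then $n<e_k(m+2)$. So the keys $K_n$ with $m(n)=m$ have total length polynomial in $m$, and this is at most $2^m$ once $m$ is at least some $m_0$.

For each $m\ge m_0$, reserve the first positions of level $m$ of $B$ for these keys, and write them there in order. Choose every other bit of $B$ so that $d$ does not increase, taking $0$ in case of a tie. To compute level $m$ of $B$ we need the keys $K_n$ with $n<e_k(m+2)$, and $O(2^m)$ values of $d$. Hence $B\in\D$. For large $n$, the positions holding $K_n$ can be found in time polynomial in $n$, and so $R\le_{\kappa(n)\text{-}tt}B$.

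It remains to show that $d$ is bounded along $B$. Apply the same construction to a finite string $u$ in place of $K$, stopping just before the first reserved position whose bit $u$ does not supply. Call the resulting prefix $w(u)$, and put $v(u):=d(w(u))$. If the next key bit belongs to a key that is not stored, then $v(u0)=v(u1)=v(u)$. Otherwise $v(ub)\le d(w(u)b)$ for both bits $b$. So (\ref{eqn:super}) holds with no error.

Let $n=\nu(|u|)$ be large. Then $w(u)$ does not extend beyond level $m(n+1)$. Computing $v(u)$ takes $O(2^n)$ evaluations of $d$, each in time
\[ O\bigl(2^{e_k(m(n+1)+1)}\bigr)=O(2^n)\;. \]
The total is a power of $\tau$ that \emph{does not depend on $k$}. By Lemma~\ref{lem:repair} and the choice of $c_1$, the function $v$ is bounded along $K$. Along $B$, the martingale $d$ increases only at reserved positions, where it at most doubles. So $d$ is bounded along $B$.
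\end{proof}

The next two theorems show that Theorem~\ref{thm:keys} needs both its many queries and some hardness assumption.

\begin{theorem}\label{thm:few}
Let $\D=\EXP$. There is a constant $c$ such that for each $j$ and each $\alpha\in(0,1)$ there is a $k$ with the following property. No $N^c$-random $R\in\D_j$ is $\le_{n^\alpha\text{-}T}$-reducible to a $t_k$-random language.
\end{theorem}

Below, MCSP is the problem of deciding whether a given truth table has a circuit of a given size.

\begin{theorem}\label{thm:natural}
Assume $\derand$.
\begin{enumerate}
\item For each $j$ and each $\eps>0$ there is a $k$ such that every $A\in\D_j$ that is Turing reducible to a $t_k$-random language has circuits of size at most $2^{\eps n}$ for all large $n$.
\item If also $\mathrm{MCSP}\in\Pt$, then there is a constant $c$, and for each $j$ there is a $k$, such that no $N^c$-random $R\in\D_j$ is Turing reducible to a $t_k$-random language.
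\end{enumerate}
\end{theorem}

Both rest on one lemma, in the spirit of \cite{BvM99}. It says that only the short queries to a very random oracle matter.

\begin{lemma}\label{lem:short}
For all $j,h\ge1$ there is a $k$ with the following property. Suppose $M$ computes $A\in\D_j$ from a $t_k$-random oracle $B$. Suppose also that either $M$ makes at most $n$ queries on inputs of large length $n$, or $\derand$. Then for all large $m$ and all $y$ with $|y|\le e_h(m)$,
\[ \Pr_{Y\ext B_{<m}}\bigl[M^Y(y)=A(y)\bigr]>2/3\;. \]
\end{lemma}

\begin{proof}
Put $\pi(y,w):=\Pr_{Y\ext w}[M^Y(y)=A(y)]$. If $|w|\ge2^m-1$ and $|y|\le e_h(m)$, then we can approximate $\pi(y,w)$ to within $(|w|+1)^{-3}/100$. We first compute $A(y)$. Then we either traverse the decision tree of $M$ on $y$ or call the estimator. This takes time $O(t_{k'}(|w|))$, where $k'$ does not depend on $M$.

We define a function $v$ that starts at~$1$ and changes only during \emph{rounds}. Suppose $|w|=2^m-1$ and no round is in progress. Look for the first $y$ with $|y|\le e_h(m)$ for which the approximation to $\pi(y,w)$ is at most $0.7$. If there is none, keep $v$ constant through level $m$. If there is one, start a round. It lasts through level $\ell$, where $\ell\ge m$ is a polynomial bound on the running time of $M$ on $y$. For proper extensions $w'$ of $w$ within the round, put
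\[ v(w'):=v(w)\left(\frac58+\frac{\pi(y,w')}2\right)\;. \]
Since $\pi(y,w)\le3/4$, inequality (\ref{eqn:super}) holds with no error.

A completed round multiplies $v$ by $9/8$ or by $5/8$, and running $M$ tells us which. At the start of a round we therefore know $v(w)$ exactly, and $v(w)\le(9/8)^m\le|w|+1$. So $v(w')$ can be approximated to within $(|w'|+1)^{-2}$, in time $O(t_{k''}(|w'|))$ for some $k''$ independent of $M$. By Lemma~\ref{lem:repair}, $v$ is bounded along $B$ if $k$ is large enough.

Along $B$, every round multiplies $v$ by $9/8$. Hence there are only finitely many rounds. For all large $m$ the search fails, and then $\pi(y,B_{<m})>0.69$ for every $y$ in question.
\end{proof}

For Theorem~\ref{thm:few} we turn an online learning algorithm into a martingale, a method developed in \cite{LSW00,Hit07}.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Choose $h$ with $\alpha+1/h<1$, and let $k$ be given by Lemma~\ref{lem:short}. Suppose $M$ computes $R\in\D_j$ from a $t_k$-random $B$ with $n^\alpha$ queries. Let $m$ be large, and put $n:=m^h$ and $q:=\lfloor n^\alpha\rfloor$.

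Encode the prefixes $w$ of length $2^m-1$ by vectors of signs. For $y\in\two^n$, the function
\[ g_y(w):=2\Pr_{Y\ext w}[M^Y(y)=1]-1 \]
is an average of decision trees of depth at most $q$. So it is a multilinear polynomial of degree at most $q$ in the signs. The number $L$ of monomials of degree at most $q$ satisfies $L\le2^{mq}=2^{o(n)}$. Let $\varphi_y\in\mathbb{Q}^L$ be the vector of coefficients of $g_y$. It can be read off the decision tree of $M$ in time $2^{o(n)}$, and $\|\varphi_y\|\le1$ by Parseval's identity. Let $\chi\in\{\pm1\}^L$ list the values of the monomials at $B_{<m}$. Lemma~\ref{lem:short} says that
\[ (2R(y)-1)\langle\varphi_y,\chi\rangle>1/3\qquad\text{for all }y\in\two^n\;. \]

We predict level $n$ of $R$ with the perceptron algorithm, which does not need to know $B$. Start with $\psi=0$. Predict $R(y)=1$ exactly when $\langle\psi,\varphi_y\rangle>0$, and after each mistake add $(2R(y)-1)\varphi_y$ to $\psi$. After $s$ mistakes we have $\|\psi\|^2\le s$ and $\langle\psi,\chi\rangle\ge s/3$. Since $\|\chi\|=\sqrt L$, this forces $s\le9L$.

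Let a martingale set aside $2^{-m}$ for level $m^h$, and stake half of that account on each prediction. The account ends with at least $2^{-m}(3/2)^{2^n}3^{-9L}$, which tends to infinity with $m$. This is an $N^c$-martingale for an absolute constant $c$, so $R$ is not $N^c$-random.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
For (1), apply Lemma~\ref{lem:short} with $h>\max(1,1/\eps)$. Given a large $n$, let $m:=\lceil n/h\rceil$, so that $n\le e_h(m)$. Take the majority of $O(n)$ independent runs of the reduction, answering short queries from $B_{<m}$ and long ones by coins. The error probability is less than $2^{-n}$, so some fixed coins work for all inputs of length $n$. Hardwiring these coins and $B_{<m}$ gives a circuit of size $2^mn^{O(1)}\le2^{\eps n}$.

For (2), let $A_n$ be the event that level $n$ has a circuit of size at most $2^{n/2}$. By counting, $\Pr[A_n]\le2^{-n}$ for large $n$. Since $\mathrm{MCSP}\in\Pt$, the estimator approximates the function $v$ of Observation~\ref{obs:BC} to within $O(N^{-2})$ in a fixed polynomial time. By Lemma~\ref{lem:repair}, for a suitable $c$, an $N^c$-random language lies in only finitely many $A_n$. Now use (1) with $\eps=1/2$.
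\end{proof}

\section{P-Measure}
\label{sec:measure}

We now pass from single languages to classes. Write $\deg_r(A)$ for the class of languages equivalent to $A$ under $\le_r$.

\begin{theorem}\label{thm:degrees}
Let $\D$ be $\E$ or $\EXP$, and let $A$ be any language.
\begin{enumerate}
\item The class $\deg_T(A)$ has measure~$0$ in $\D$, unless both $\EXP\subseteq\Pt^A/\poly$ and $\PSPACE\subseteq\Pt^A$.
\item If $A\in\PSPACE$, then $\deg_T(A)$ has measure~$0$ in $\D$, unless $A$ is Turing complete for $\EXP$.
\item The class $\deg_{tt}(A)$ has measure~$0$ in $\D$, unless $A$ is Turing complete for $\EXP$ and also $\EXP\subseteq\Pt/\poly$.
\item If $\derand$, then $\deg_T(A)$ has measure~$0$ in $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose the degree does not have measure~$0$ in $\D$. By Proposition~\ref{prop:universal}, it contains $t_k$-random members of $\D$ for every $k$. In particular $A\in\EXP$. Choose an $N^c$-random member $R\in\D$, say $R\in\D_j$. Then choose a $t_k$-random member $B$, with $k$ as in Theorem~\ref{thm:main}. That theorem gives (1) and (4).

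In case (2), Meyer's argument gives $\EXP\subseteq(\Sigma_2^p)^A\subseteq\PSPACE$. In case (3), Theorem~\ref{thm:main} gives $\EXP\subseteq\Pt/\poly$, and again $\EXP\subseteq\PSPACE$. In both cases $\EXP\subseteq\Pt^A$ by (1).
\end{proof}

For example, the Turing complete sets for $\NP$ have measure~$0$ in $\E$ and in $\EXP$ unless $\Pt^{\NP}=\EXP$. The Turing complete sets for $\PSPACE$ do so unless $\PSPACE=\EXP$.

\begin{definition}\rm
The \emph{Small Span Theorem holds for $\le_r$ in $\D$} if for every $A\in\D$, either the lower span $\{R:R\le_rA\}$ has measure~$0$ in $\D$, or the upper span $\{B:A\le_rB\}$ is $\D$-null.
\end{definition}

Some authors ask only that the upper span have measure~$0$ in $\D$. Our counterexample refutes that weaker form too.

\begin{theorem}\label{thm:spans}
\mbox{}
\begin{enumerate}
\item The Small Span Theorem holds in $\EXP$ for Turing reductions that make $n^{o(1)}$ queries.
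\item Assume that a subexponentially hard one-way function exists, and if $\D=\E$, assume also that $\derand$. For every $\alpha>0$ there is an $A\in\D$ such that neither
\[ \{R:R\le_mA\}\qquad\text{nor}\qquad\{B:A\le_{n^\alpha\text{-}tt}B\} \]
has measure~$0$ in $\D$. Thus the Small Span Theorem fails in $\D$ for every reducibility between $\le_{n^\alpha\text{-}tt}$ and $\le_T$.
\item If $\derand$ and $\mathrm{MCSP}\in\Pt$, and in particular if $\Pt=\NP$, then the Small Span Theorem holds for $\le_T$ in $\E$ and in $\EXP$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), suppose the lower span of $A$ does not have measure~$0$ in $\EXP$. Then it contains an $N^c$-random language $R$, which lies in some $\D_j$. A composition of two reductions with $n^{o(1)}$ queries again makes $n^{o(1)}$ queries. So $R\le_{\sqrt n\text{-}T}B$ for every $B$ in the upper span of $A$. By Theorem~\ref{thm:few}, there is a $k$ such that the upper span contains no $t_k$-random language, and so it is $\EXP$-null.

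Part (3) follows in the same way from Theorem~\ref{thm:natural}(2).

For (2), let $R$ be given by Theorem~\ref{thm:keys} with $c=2$. Recall that $\kappa(n)=n^b$, choose an integer $g\ge b/\alpha$, and put
\[ A:=\{x01^{|x|^g}:x\in R\}\;. \]
Then $A\in\D$ and $R\le_mA$. Whenever $R\le_{\kappa(n)\text{-}tt}B$ we have $A\le_{n^\alpha\text{-}tt}B$. By Theorem~\ref{thm:keys}, no $t_k$-martingale succeeds on all members of $\D$ in the upper span of $A$.

For the lower span we use the padding argument of \cite{ATZ97}. Given a $t_k$-martingale $d$, let $\beta(x)$ be $x$ preceded by enough zeros to reach length $e_k(|x|+1)$, and put $R':=\beta^{-1}(R)$. Then $R'\in\D$ and $R'\le_mA$. The map $\beta$ is strictly increasing, so a martingale can bet on each string $\beta(x)$ as $d$ bets on $x$, and make no other bets. A prefix that contains the bit of $\beta(x)$ has length at least $2^{e_k(|x|+1)}$, which is enough time to evaluate $d$ through $x$. So this is an $N^2$-martingale. It does not succeed on $R$, and therefore $d$ does not succeed on $R'$.
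\end{proof}

If subexponentially hard one-way functions exist and $\derand$, then every Turing degree is negligible, and yet the Small Span Theorem for Turing reductions is false in both $\E$ and $\EXP$. Under these assumptions, the Small Span Theorem cannot serve as a route to $\BPP\ne\EXP$.

\section{Further research}
\label{sec:open}

We have not shown in general that the complete degree is the only Turing degree that can fail to have measure~$0$.

\newtheorem{conjecture}[definition]{Conjecture}
\begin{conjecture}
If $A$ is not Turing complete for $\EXP$, then $\deg_T(A)$ has measure~$0$ in $\E$ and in $\EXP$.
\end{conjecture}

By Theorem~\ref{thm:degrees}, the conjecture holds if $\PSPACE=\EXP$, and it also holds if $\derand$. Our proof would give it outright if Theorem~\ref{thm:generators}(2) held with $\EXP$ in place of $\PSPACE$. Gutfreund \& Vadhan \cite{GV08} have found obstacles to such an improvement.

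For the complete degree itself, measure~$0$ follows from $\derand$ and implies $\BPP\ne\EXP$. Does it follow from $\EXP\not\subseteq\Pt/\poly$, as it does for truth-table reductions?

Finally, Theorem~\ref{thm:spans} locates the threshold for the Small Span Theorem in $\EXP$, but not in $\E$. There the theorem holds for a bounded number of queries \cite{ANT96} and, under our assumptions, fails for $n^\alpha$ queries. Pseudorandom generators with very small locality may show that it fails for every unbounded number of queries.

\end{document}
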